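# Calabi–Yau algebras from exterior 3-forms: a criterion in every dimension, simple Lie algebras, and dimension ten

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V$ be a vector space of dimension $n\ge3$ over a field $k$, and let $\omega\in\Lambda^3V^*$. Write
$$\omega_v=\omega(v,-,-),\qquad u\cdot v=\omega(u,v,-)\in V^*.$$
We assume throughout that $\omega$ is *nondegenerate*, meaning that $v\mapsto\omega_v$ is injective. Identify $p\wedge q$ with $p\otimes q-q\otimes p$, and put
$$R=\{\omega_v:v\in V\},\qquad A=T(V^*)/(R).$$

We call $\omega$ *Calabi–Yau* (CY) if $A$ is regular of global dimension 3 in the sense of Dubois-Violette and Torrecillas [DT]. Then $A$ is a Koszul 3-Calabi–Yau domain [DT, §3].

The form is *3-regular* if its multiples are the only 3-forms with all contractions in $R$. It is *decomposable* if $V\otimes\bar k=V_1\oplus V_2$ with $V_i\ne0$ and $V_1\cdot V_2=0$. One has
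$$\text{CY}\ \Rightarrow\ \text{3-regular}\ \Rightarrow\ \text{indecomposable}.$$

### Previous results

- The main theorem of [DT] says that 3-regular implies CY when $n\le7$ and $k=\bar k$. Its proof goes through the list of orbits.
- In characteristic 0, Roos [R, Theorems 2.2 and 3.2] treated all orbits with $n\le8$ and the Vinberg–Elashvili table of nilpotent orbits with $n=9$, with computer assistance. He found the non-CY forms $\omega_8,\omega_9$ below (his cases XII and 83). This orbit-by-orbit method stops at $n=10$, where forms depend on at least 20 moduli.
- If some $\omega_v$ has rank $n-1$, which forces $n$ to be odd, then $A$ is an Ore extension and is CY by [HVZ]. This includes Smith's $G_2$ example [Sm].
- [DT, §7] asks whether the Cartan 3-forms of simple Lie algebras are CY. It settles $\mathfrak{sl}_2$ and, by computer, $\mathfrak{sl}_3$.

### New results

Let $x\in V\otimes\bar k$ be such that $\omega_x$ has maximal rank, and put $K_x=\ker\omega_x$. By Lemma 1 below, each $y\in K_x$ defines an operator $T_y=\omega_x^{-1}\omega_y$ on $(V\otimes\bar k)/K_x$.

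**Theorem A.** *Let $k$ and $n$ be arbitrary, and let $\omega$ be indecomposable. Suppose that for some $x$ of maximal rank, no nonzero $y\in K_x$ satisfies $T_y^2=0$. Then $\omega$ is CY.*

This answers the question of [DT].

**Corollary 1.** *For every complex simple Lie algebra, with Killing form $\kappa$, the Cartan form $\kappa([x,y],z)$ is CY.*

The next corollary is new for even $n$.

**Corollary 2.** *For $n=3,5$ and every $n\ge7$, the CY forms contain a nonempty Zariski open subset of $\Lambda^3V^*\otimes\bar k$.*

Call a space of 2-forms *triangular* if it is spanned by
$$a\wedge b_1-\beta_1,\ \dots,\ a\wedge b_\ell-\beta_\ell,\ \rho,$$
where $a,b_1,\dots,b_\ell$ are linearly independent, $\beta_i\in\Lambda^2\langle b_1,\dots,b_{i-1}\rangle$, and $0\ne\rho\in\Lambda^2\langle b_1,\dots,b_\ell\rangle$.

**Theorem B.** *Let $n\le10$, with $\operatorname{char}k\ne2$ if $n=10$. Then $\omega$ is CY if and only if it is indecomposable and no proper subspace of $R\otimes\bar k$ is triangular.*

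*For $n\le9$, in every characteristic, the 3-regular forms that are not CY are exactly those equivalent over $\bar k$ to one of*
$$\omega_8=t_0\wedge a\wedge b+t_1\wedge a\wedge c+t_2\wedge(a\wedge d+b\wedge c)+t_3\wedge b\wedge d,$$
$$\omega_9=\omega_8+t_4\wedge c\wedge d.$$

The new cases of Theorem B are all of dimension 10, the non-nilpotent forms in dimension 9, and positive characteristic in dimensions 8 and 9. The proofs use neither a computer nor a classification of 3-forms.

Read literally, [R, Theorem 2.2(b)] would make orbit XI a further 3-regular exception. That passage appears to interchange XI and XII; compare [R, Example 2.1].

The hypothesis of Theorem A is not necessary for CY, and we claim no complete criterion for $n\ge11$.

## 2. Cocycles

We have $A=U(L)$, where $L$ is the graded Lie algebra with generators $V^*$ and relations $R$. Thus $A$ is a domain and $L_2=\Lambda^2V^*/R$. Let $e_j$ and $x^j$ be dual bases of $V$ and $V^*$. Consider the complex of right $A$-modules
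$$0\to A\to V\otimes A\xrightarrow{\,d\,}V^*\otimes A\to A\to k\to0.\tag{1}$$
The first map is $f\mapsto\sum e_j\otimes x^jf$, and $d(v\otimes f)=\sum(e_j\cdot v)\otimes x^jf$. Under $V\cong R$, the map $d$ is the natural map $R\otimes A\to V^*\otimes A$.

The complex is exact except possibly at $V\otimes A$. Call elements of $\ker d$ *cocycles*, and elements of the image of $A$ *coboundaries*. We use four facts.

**(C1)** The cocycles in $R\otimes A_1$ form the space $(R\otimes V^*)\cap(V^*\otimes R)$ of 3-forms with all contractions in $R$. Such 3-forms correspond bijectively to pairs of endomorphisms with $\omega(N_1u,v,w)=\omega(u,N_2v,w)$. So our definition of 3-regularity agrees with that of [DT].

**(C2)** The form $\omega$ is CY if and only if every cocycle is a coboundary. Indeed, exactness of (1) gives 3-regularity by (C1), and then regularity by [DT, §3]. Conversely, regularity makes $\ker d$ free of rank one, and its generator must be the degree-one cocycle $\omega$.

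These conditions are invariant under field extension, so **we assume from now on that $k=\bar k$.**

**(C3)** A nonzero coboundary does not lie in $W\otimes A$ for any proper subspace $W\subset V$. This holds because $A$ is a domain.

**(C4)** If a CY form $\omega_0$ lies in the closure of the orbit of $\omega$, then $\omega$ is CY. Otherwise, take Euler characteristics in the first total degree $i$ where (1) has homology. This shows that $\dim A_i$ is larger for $\omega$ than for $\omega_0$, contradicting upper semicontinuity.

## 3. Proof of Theorem A

Let $2m$ be the maximal rank of the forms $\omega_x$. The first lemma uses the standard expansion for spaces of matrices of bounded rank, as in [F].

**Lemma 1.** *Let $F/k$ be a field extension, and let $x\in V_F$ have rank $2m$. Put $K=\ker\omega_x$ and $U=V_F/K$, with the symplectic form $\langle u,v\rangle=\omega(x,u,v)$.*

*Then $K\cdot K=0$, so each $y\in K$ defines $T_y\in\operatorname{End}U$ by $x\cdot T_yv=y\cdot v$. The map $T$ is injective, $T_x=1$, and the $T_y$ are self-adjoint and commute. For $y,z\in K$, the bilinear form*
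$$(y\circ z)(u,v)=\langle T_yu,T_zv\rangle$$
*on $V_F$ is alternating, and $y\circ z=z\circ y$.*

*Proof.* Choose a complement to $K$, and let $J$ be the matrix of $\omega_x$ on it. For $v\in V_F$, write the matrix of $\omega_v$ as $\begin{pmatrix}N&C\\-C^T&\Phi\end{pmatrix}$. The form $\omega_{x+tv}$ has rank $2m$ over $F(t)$, so its Schur complement vanishes:
$$tN+t^2C(J+t\Phi)^{-1}C^T=0.$$
Hence $N=0$ and $CJ^{-1}C^T=0$ for every $v$. The first equation says $K\cdot K=0$. The second says $\langle T_yv,T_zv\rangle=0$, and polarizing it gives $y\circ z=z\circ y$.

The $T_y$ are self-adjoint because the $\omega_y$ are alternating. Therefore $y\circ z=z\circ y$ means that they commute. Injectivity of $T$ follows from nondegeneracy. ∎

Now let $F$ be the fraction field of the polynomial ring $\operatorname{Sym}L$, and take the *generic vector*
$$x=\sum e_j\otimes x^j\in V_F.$$
It has rank $2m$. Derivations of $F$ act on $V_F$ coordinatewise. Fix an ordered homogeneous basis of $L$ beginning with $x^1<\dots<x^n$, and write $\partial_l=\partial/\partial x^l$. Differentiating $x\cdot z=0$ gives
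$$\partial_lz\equiv T_ze_l\pmod K\qquad(z\in K).\tag{2}$$

The next proposition is the key step. Its use of the subleading term of a filtration is in the spirit of Gabber's theorem [G].

**Proposition 2.** *If $\omega$ is not CY, then at the generic vector $T(K)$ contains a unital subalgebra of $\operatorname{End}U$ of dimension at least 2.*

*Proof.* Put $\xi^{jl}=[x^j,x^l]\in L_2\subset F$. For $\beta\in\Lambda^2V_F^*$ define
$$\lambda(\beta)=\sum_{l<j}\xi^{jl}\beta(e_j,e_l).$$
This is the projection to $L_2\otimes F$ followed by multiplication in $F$, so $\lambda$ vanishes on $R_F$. Set
$$Z=\{z\in K:\lambda(c\circ z)=0\text{ for all }c\in K\}.$$
Since $c\circ x=\omega_c$, we have $x\in Z$. We show that $T(Z)$ is the required subalgebra.

*Step 1: $\dim Z\ge2$.* Let $\sigma:\operatorname{Sym}L\to A$ be the ordered Poincaré–Birkhoff–Witt (PBW) isomorphism. For $f\in\operatorname{Sym}^pL$, moving $x^j$ into position gives
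$$x^j\sigma(f)\equiv\sigma\Big(x^jf+\sum_{l<j}\xi^{jl}\partial_lf\Big)$$
modulo terms of PBW degree less than $p$.

Choose a cocycle $\sigma(z_p+z_{p-1}+\cdots)$, with $z_i\in V\otimes\operatorname{Sym}^iL$, that is not a coboundary and has $p$ minimal. In PBW degrees $p+1$ and $p$, the cocycle equation reads
$$x\cdot z_p=0,\qquad x\cdot z_{p-1}+\sum_{l<j}\xi^{jl}\,e_j\cdot\partial_lz_p=0.$$
So $z_p\in K$. Evaluating the second equation on $c\in K$ and using (2) gives $\lambda(c\circ z_p)=0$. Thus $z_p\in Z$.

If $z_p=fx$ with $f\in F$, then $f$ is a polynomial because the $x^j$ are coprime. Subtracting the coboundary of $\sigma(f)$ would then lower $p$. Hence $x$ and $z_p$ are independent.

*Step 2: a differentiation formula.* Let $D$ be a $k$-derivation of $F$ such that $c:=Dx$ lies in $K$. For $z\in K$ we have $x\cdot Dz=-c\cdot z=0$, so $D$ preserves $K$. We claim that, for $z,z'\in K$ and $u,v\in V$,
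$$D\big((z\circ z')(u,v)\big)=(Dz\circ z'+z\circ Dz')(u,v)-\langle T_cT_zu,T_{z'}v\rangle.\tag{3}$$
Choose lifts $a,b\in V_F$ of $T_zu$ and $T_{z'}v$. Then
$$(z\circ z')(u,v)=\omega(z,u,b)+\omega(z',a,v)-\omega(x,a,b),$$
because each of the three values of $\omega$ equals the left side. Apply $D$. The terms containing $Da$ cancel, as do those containing $Db$, and (3) remains.

*Step 3: closure under products.* Let $z,z'\in Z$, so that $\lambda(z\circ z')=0$. When we differentiate this equation using (3), the terms $\lambda(Dz\circ z')$ and $\lambda(z\circ Dz')$ vanish by the definition of $Z$.

First take $D=\partial/\partial\eta$, with $\eta$ a basis element of $L_2$. Here $Dx=0$, and we get
$$\sum_{l<j}\frac{\partial\xi^{jl}}{\partial\eta}\,(z\circ z')(e_j,e_l)=0.$$
As $\eta$ varies, these equations say that $z\circ z'$ has zero image in $L_2\otimes F$. So $z\circ z'=\omega_w$ for some $w\in V_F$. This form kills $x$, so $w\in K$, and $T_w=T_zT_{z'}$.

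Next take $D=\sum c^l\partial_l$, for any $c=\sum c^le_l\in K$. Now $Dx=c$ and $D\xi^{jl}=0$, and we get $\lambda(c\circ w)=0$. Hence $w\in Z$. ∎

**Proposition 3.** *If $\omega$ is indecomposable and not CY, then at the generic vector there is a nonzero $y\in K\otimes\bar F$ with $T_y^2=0$.*

*Proof.* Otherwise the commutative algebra of Proposition 2 is geometrically reduced. It then splits over a finite separable extension $E/F$, to which the commuting derivations $\partial_i$ extend.

Choose $x_1\in K_E$ such that $T_{x_1}$ is an idempotent other than 0 and 1, and put $x_2=x-x_1$. The spaces $I_a=x_a\cdot V_E=x\cdot\operatorname{im}T_{x_a}$ satisfy $I_1\cap I_2=0$. Differentiating $x_1\cdot x_2=0$ gives
$$\partial_ix_1\cdot x_2=-x_1\cdot\partial_ix_2\in I_1\cap I_2=0.$$
Differentiating these two vanishing products gives
$$\partial_ix_1\cdot\partial_jx_2=-(\partial_j\partial_ix_1)\cdot x_2=-x_1\cdot\partial_i\partial_jx_2\in I_1\cap I_2=0.$$

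Let $V_a$ be the $E$-span of the vectors $\partial_ix_a$. Then $V_1\cdot V_2=0$. Also $V_1+V_2=V_E$, because $\partial_ix_1+\partial_ix_2=e_i$. The sum is direct by nondegeneracy. Each $V_a$ is nonzero, since $x\cdot\partial_ix_a=x_a\cdot e_i$.

So $\omega$ decomposes over $E$, and hence over $k$ by the Nullstellensatz. This is a contradiction. ∎

**Proof of Theorem A.** Let $V^\circ\subset V$ be the open set of vectors of rank $2m$. The spaces $K_x$ form a vector bundle on it. So the pairs $(x,[y])$ with $y\in K_x$ and $T_y^2=0$ form a closed subset of $V^\circ\times\mathbb P(V)$, and its image in $V^\circ$ is closed. If $\omega$ is not CY, this image is dense by Proposition 3. It is then all of $V^\circ$, contrary to the hypothesis. ∎

**Proof of Corollary 1.** A decomposition of the form gives $\mathfrak g=V_1\oplus V_2$ with $[V_1,V_2]=0$. Then $V_1$ is the centralizer of $V_2$, so it is a subalgebra and hence an ideal. By simplicity, the form is indecomposable.

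A regular semisimple $x$ has maximal rank, and $K_x$ is a Cartan subalgebra. For $y\in K_x$, the operator $T_y$ acts on the root space $\mathfrak g_\alpha$ by the scalar $\alpha(y)/\alpha(x)$. So $T_y^2=0$ forces $y=0$, and Theorem A applies. ∎

**Proof of Corollary 2.** For odd $n$, the nondegenerate forms with a vector of rank $n-1$ form an open set containing $s\wedge\sum p_i\wedge q_i$. They have $\dim K=1$, so they are CY by Proposition 2.

For even $n\ge8$, consider the nondegenerate forms having a vector $x$ of rank $n-2$ for which $T(K_x)$ is not closed under products. This is an open condition on $(\omega,x)$. So these forms make up an open set, and the condition also holds at their generic vector. They are CY by Proposition 2. The set contains
$$s\wedge\sum p_i\wedge q_i+t\wedge\sum c_i\,p_i\wedge q_i$$
whenever at least three of the $c_i$ are distinct. ∎

## 4. Triangular subspaces and abelian subspaces

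**Lemma 4.** *For any $n$, if a proper subspace $M\subset R$ is triangular, then $\omega$ is not CY.*

*Proof.* Put $r_i=a\wedge b_i-\beta_i$. The derivation $b_i\mapsto\beta_i$ of the free algebra on the $b_i$ is locally nilpotent. Modulo the $r_i$, it agrees with $\operatorname{ad}a$. So for some $N$, the element $(\operatorname{ad}a)^N\rho$ lies in the two-sided ideal of $T(V^*)$ generated by the $r_i$.

Apply the projection $V^*\otimes T(V^*)\to V^*\otimes A$. It kills $urv$ whenever $r\in R$ and $\deg u>0$. We obtain a cocycle
$$\rho\otimes(-a)^N-\sum r_i\otimes v_i\in M\otimes A.$$
It is nonzero because $\rho$ and the $r_i$ are independent. By (C3), it is not a coboundary. ∎

Let $S$ be a vector space and $M\subset\Lambda^2S$. Call $M$ *mild* if there is a subspace $X\subset S^*$, called a *witness*, such that:

- every form in $M$ restricts to zero on $X$;
- no nonzero form in $M$ has $X$ in its kernel.

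This is the cup-product criterion of Labute and Schmidt [L, Sc], which rests on work of Anick [A]. For mild $M$ and $B=T(S)/(M)$,
$$M\otimes B\to S\otimes B\quad\text{is injective.}\tag{4}$$

To see this, write $S=S'\oplus S''$ with $S''=X^\perp$. Order words by length, then by the number of letters from $S'$, then lexicographically with $S'>S''$. Every nonzero element of $M$ has its leading word in $S'S''$. Such words cannot overlap, so the diamond lemma gives $B$ the Hilbert series $(1-t\dim S+t^2\dim M)^{-1}$. This is equivalent to (4).

Call $W\subset V$ *abelian* if $W\cdot W=0$. In that case put $S=W^\perp$ and $M=\{\omega_w:w\in W\}\subset\Lambda^2S$. After choosing a complement to $W$, we can write
$$\omega=\sum t_i\wedge\mu_i+\varphi,\tag{5}$$
where the $\mu_i$ form a basis of $M$, the $t_i$ form a basis of a complement to $S$, and $\varphi\in\Lambda^3S$. Forms with $\varphi=0$ correspond to the trivial extensions of [R, §4].

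**Lemma 5.** *Let $W$ be abelian with $\dim S\ge2$. Suppose that $\dim i_vM=\dim S-1$ for general $v\in S^*$.*

1. *If no nonzero element of $\Lambda^3S$ has all its contractions in $M$, then $\omega$ is 3-regular.*
2. *If $M$ is mild, then $\omega$ is CY.*

*Proof.* Let $z$ be a cocycle, and let bars denote images modulo $W$. Evaluating $dz=0$ on $W$ gives equations involving only $\bar z$. So the top PBW symbol $\bar z_p$ of $\bar z$ satisfies $\mu(\bar x,\bar z_p)=0$ for all $\mu\in M$.

By the rank hypothesis, $\bar z_p=f\bar x$, and $f$ is a polynomial by coprimality. Subtracting a coboundary lowers the PBW degree of $\bar z$. By induction, *every cocycle is congruent modulo coboundaries to one in $W\otimes A$.* Together with (C1), this proves part 1.

For part 2, rescaling $S$ by $\varepsilon$ and the $t_i$ by $\varepsilon^{-2}$ degenerates (5) to $\sum t_i\wedge\mu_i$. This form is nondegenerate by the rank hypothesis. By (C4) we may therefore assume $\varphi=0$.

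Then $t_i\mapsto0$ retracts $A$ onto $B$. So $B$ is the enveloping algebra of a Lie subalgebra of $L$, and $A$ is free over $B$ by PBW. By (4), the map $M\otimes A\to S\otimes A$ is injective. Hence $W\otimes A$ contains no nonzero cocycle. ∎

## 5. Small spaces of 2-forms

In this section and the next we abbreviate $a\wedge b$ to $ab$. Call $M\subset\Lambda^2S$ *obstructed* if it contains a triangular subspace. For example, $\Lambda^2k^3$ is triangular.

Call independent vectors $a,b_1,\dots,b_\ell$ a *triangular sequence* for $M$ if
$$ab_i\in M+\Lambda^2\langle a,b_1,\dots,b_{i-1}\rangle\quad\text{for all }i.$$
By successive subtraction, $M$ then contains elements $ab_i-\beta_i$ with $\beta_i\in\Lambda^2\langle b_1,\dots,b_{i-1}\rangle$. This gives the following test.

**(T)** *If a triangular sequence spans $S'$ and $\dim(M\cap\Lambda^2S')\ge\dim S'$, then $M$ is obstructed.*

**Lemma 6.** *Let $\dim S=4$ and $\dim M\ge4$. Then one of the following holds.*

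1. *$M\supset\Lambda^2S'$ for some $S'$ of dimension 3.*
2. *In a suitable basis, $M$ is $M_8=\langle ab,ac,ad+bc,bd\rangle$ or $M_9=M_8+\langle cd\rangle$.*
3. *$M=P\wedge Q$, where $S=P\oplus Q$ and $\dim P=\dim Q=2$.*

*Cases 1 and 2 are obstructed and mutually exclusive. In case 3, both $P^\perp$ and $Q^\perp$ witness that $M$ is mild.*

*Proof.* The space $M^\perp\subset\Lambda^2S^*$ has dimension at most 2. It consists of decomposable elements exactly when it lies in some $e\wedge S^*$, and this is case 1.

Otherwise $\mathbb P(M^\perp)$ is a point off the Klein quadric, a tangent line not contained in the quadric, or a secant line. The normal forms are
$$\langle e_ae_d-e_be_c\rangle,\qquad\langle e_ce_d,\ e_ae_d-e_be_c\rangle,\qquad\langle e_ae_b,\ e_ce_d\rangle.$$
They give $M_9$, $M_8$ and case 3. The space $M_8$ is triangular, and the last assertion is immediate. ∎

**Lemma 7.** *Let $Y\subset\mathbb P(\Lambda^2S)$ be an irreducible closed variety of rank-two forms, with linear span $M$. Suppose that a general $v\in S^*$ lies in the kernel of some member of $Y$. Then $\dim Y\ge2$, and one of the following holds.*

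1. *$M=\Lambda^2S'$ with $\dim S'=3$.*
2. *Two general members of $Y$ have supports meeting in 0, and $\dim M\ge\dim Y+2$. If equality holds, then $M\subset\Lambda^2S'$ with $\dim S'=4$.*

*Proof.* The kernels have codimension 2, so $\dim Y\ge2$.

Suppose the supports, which are 2-planes, meet pairwise. Then they all contain a common line or all lie in a 3-space. A common line would put all the kernels in one hyperplane, so we are in case 1.

Otherwise $\mu\wedge\mu'\ne0$ for general $\mu,\mu'\in Y$. Then $\mu+\mu'$ has rank 4, so $Y\ne\mathbb P(M)$ and $\dim M\ge\dim Y+2$.

The map $\nu\mapsto\mu\wedge\nu$ on $M$ kills the tangent space at $\mu$ to the cone over $Y$. In the equality case it therefore has rank one. So for general $\mu''\in Y$, the form $\mu\wedge\mu''$ is a nonzero multiple of $\mu\wedge\mu'$. Hence $\mu''$ is supported in the 4-dimensional support of $\mu\wedge\mu'$. ∎

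**Proposition 8.** *Let $\dim S=\dim M=5$, with $M$ unobstructed. Then $\dim i_vM=4$ for general $v\in S^*$, and $M$ is mild.*

*Proof.* We always have $\dim i_vM\le4$. If the inequality is always strict, then
$$\{([\mu],v)\in\mathbb P(M)\times S^*:i_v\mu=0\}$$
has a component of dimension at least 6 that dominates $S^*$. The pairs with $\mu$ of rank 4 form a set of dimension at most 5. So this component gives a variety $Y$ as in Lemma 7, with $\dim Y\ge3$. By that lemma, $M\subset\Lambda^2S'$ with $\dim S'=4$, contradicting Lemma 6.

We now prove mildness. For $0\ne e\in S^*$ put
$$S_e=\ker e,\qquad P_e=i_eM\subset S_e,\qquad M_e=M\cap\Lambda^2S_e.$$
Then $\dim M_e=5-\dim P_e$.

**Step 1. Either $M$ is mild, or $\dim P_e\le2$ for some $e$.**

Let $C=\mathbb P(M^\perp)\cap\operatorname{Gr}(2,S^*)$ be the scheme of planes on which $M$ vanishes. It is cut out by quadrics in $\mathbb P^4$ and has dimension at least 1. A line in $C$ is a pencil of planes through some vector $e$, and then $\dim P_e\le2$.

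If $\dim C\ge3$, then $C$ contains a hyperplane or a quadric threefold, hence a line. If $\dim C=2$, a surface component of $C$ is either an intersection of two quadrics or has degree at most 3. Classically, all such surfaces contain lines.

So we may assume that $C$ is a curve containing no line. It has degree 5, the degree of the Grassmannian, and each component has degree at least 2. Hence all multiplicities are 1, and $C$ has a smooth point $X$.

The tangent space at $X$ is the kernel of a map $\operatorname{Hom}(X,S^*/X)\to M^*$ between spaces of dimensions 6 and 5. This map is therefore onto. Dually, $M\cap\Lambda^2X^\perp=0$, so $X$ is a witness.

**Step 2. If $\dim P_e\le1$, or if $\dim P_e=2$ and $\Lambda^2P_e\not\subset M$, then $M$ is mild.**

Choose $s\in S$ with $s(e)=1$, and identify $S_e^*$ with $\ker s$.

We first show that *if a plane $\bar X\subset S_e^*$ is a witness for $M_e$ and $P_e\to\bar X^*$ is injective, then $M$ is mild.* Write $\mu\in M$ as $s\wedge i_e\mu+\nu$ with $\nu\in\Lambda^2S_e$. The restriction $\nu|_{\bar X}$ depends only on $i_e\mu$. So there is $\tau\in\bar X^*$ with $\tau\wedge i_e\mu+\nu=0$ on $\bar X$ for all $\mu$. Then $M$ vanishes on $X=\{v+\tau(v)e:v\in\bar X\}$. If $\mu$ kills $X$, then $i_e\mu$ vanishes on $\bar X$. So $\mu\in M_e$, and hence $\mu=0$.

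If $\dim P_e\le1$, Lemma 6 gives $M_e=P\wedge Q$. One of $P^\perp$ and $Q^\perp$ then serves as $\bar X$.

Now let $\dim P_e=2$. Intersect the plane $\mathbb P(M_e^\perp)\subset\mathbb P(\Lambda^2S_e^*)$ with the Klein quadric. If the result is a reduced conic, its smooth points are witnesses for $M_e$, and they span the plane. Since $\Lambda^2P_e\not\subset M_e$, the space $\Lambda^2P_e$ is nonzero on one of these points. That point serves as $\bar X$.

Otherwise the intersection is a double line or the whole plane. Then $M_e^\perp=\langle e_1e_2,e_1e_3,\theta\rangle$ with $\theta\in\langle e_1e_4,e_2e_3\rangle$. So in a suitable basis
$$M_e=\langle pq,\ pq',\ \gamma\,pu+\gamma'qq'\rangle.$$
Here $\gamma\ne0$, because $M$ does not contain $\Lambda^2\langle p,q,q'\rangle$.

If $p\in P_e$, then $p,q,q',u,s$ is a triangular sequence, contradicting (T). So there is $v\in S_e^*$ with $p(v)=1$ that annihilates $P_e$. Then $M$ vanishes on $\langle e,v\rangle$, and $i_v$ is injective on $M_e$. Thus $\langle e,v\rangle$ is a witness.

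**Step 3. The remaining case is $P_e=\langle a,b\rangle$ with $ab\in M$.**

Here
$$M=M_e+\langle sa+\alpha,\ sb+\beta\rangle,$$
where $\alpha,\beta\in\Lambda^2S_e$ are determined modulo $M_e$. Write $S_e=\langle a,b,c,d\rangle$. We may change $a,b$ within $P_e$ and change the complement $\langle c,d\rangle$.

If $M_e\not\subset P_e\wedge S_e$, we can arrange that $cd\in M_e$. A third generator then lies in $\langle a,b\rangle\otimes\langle c,d\rangle$ and has matrix rank 2 or 1. This gives
$$\text{(i) }M_e=\langle ab,cd,ac+bd\rangle,\qquad\text{(ii) }M_e=\langle ab,bc,cd\rangle.$$

Otherwise $M_e/\langle ab\rangle$ is a pencil of $2\times2$ matrices. It is equivalent to one of
$$\langle ac,bc\rangle,\quad\langle ac,ad\rangle,\quad\langle ac,ad+bc\rangle,\quad\langle ac,bd\rangle.$$
The first gives $\Lambda^2\langle a,b,c\rangle\subset M$. The next two make $a,b,c,d,s$ a triangular sequence. This leaves
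$$\text{(iii) }M_e=\langle ab,ac,bd\rangle.$$

Let $e_a,e_b,e_c,e_d,e$ be the basis dual to $a,b,c,d,s$. Write $\alpha_{ad}=\alpha(e_a,e_d)$, and so on. In each case we find $f,g\in S^*$ such that:

- $a(f)=b(f)=0$ and $M(f,g)=0$;
- $Q=\langle e,f,g\rangle^\perp$ is a plane with $\Lambda^2Q\not\subset M_e$.

The condition $a(f)=b(f)=0$ gives $M(f,e)=0$. So $P_f\subset Q$, and Step 2 applies to $f$. In every choice below, $M_e(f,g)=0$ is immediate. Only the two equations from $sa+\alpha$ and $sb+\beta$ need to be solved.

*Case (i).* Take $g=\lambda e_a+\mu e_b$ and $f=f_0+te$, where $f_0=\mu e_c-\lambda e_d$. The equations are
$$t\lambda+\alpha(f_0,g)=0,\qquad t\mu+\beta(f_0,g)=0.$$
They can be solved for $t$ when $(\lambda:\mu)$ is a zero of the binary cubic $\mu\,\alpha(f_0,g)-\lambda\,\beta(f_0,g)$. Here $Q=\langle\mu a-\lambda b,\lambda c+\mu d\rangle$.

*Case (ii).* Take $\alpha,\beta\in\langle ac,ad,bd\rangle$. By adding a multiple of $d$ to $s$, assume $\beta_{bd}=0$.

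If $\beta_{ad}\ne0$, take $f=e_c+\nu e_d+te$ and $g=e_a$. The equations are $\beta_{ac}+\nu\beta_{ad}=0$ and $t=\alpha_{ac}+\nu\alpha_{ad}$, which are solvable. Here $Q=\langle b,d-\nu c\rangle$.

If $\beta_{ad}=0$, take $f=e_d$ and $g=e_b+\nu e_a$, so that $Q=\langle c,a-\nu b\rangle$. The only equation is $\alpha_{bd}+\nu\alpha_{ad}=0$. It is solvable unless $\alpha_{ad}=0\ne\alpha_{bd}$. In that event $b,a,c,s,d$ is a triangular sequence, contradicting (T).

*Case (iii).* By adding multiples of $c$ and $d$ to $s$, assume $\alpha\in\langle bc,cd\rangle$ and $\beta\in\langle ad,cd\rangle$.

If $\alpha_{cd}\ne0$, take $f=e_c+te$ and $g=e_b+\nu e_d$. The equations are $\nu\alpha_{cd}=\alpha_{bc}$ and $t=-\nu\beta_{cd}$, which are solvable. Here $Q=\langle a,d-\nu b\rangle$. The case $\beta_{cd}\ne0$ is symmetric.

If $\alpha_{cd}=\beta_{cd}=0$, then $a,b,c,s$ is a triangular sequence. When $\beta=0$, the four forms $ab$, $ac$, $sa+\alpha$, $sb$ are supported on its span. When $\beta\ne0$, it extends to the triangular sequence $a,b,c,s,d$. Both possibilities contradict (T). ∎

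## 6. Proof of Theorem B

The two conditions are necessary by (C1), (C2) and Lemma 4.

Conversely, let $\omega$ be indecomposable and not CY, with $n\le10$. We must find a proper triangular subspace of $R$.

Take $y$ as in Proposition 3. The rank of $\omega_y$ equals that of $T_y$. It is positive and even, and it is at most $m$ because $T_y^2=0$. Also $2m\le n-2$, since $\dim K\ge2$. So $n\ge6$, and one of the following holds:

- $\omega_y$ has rank 2;
- $\omega_y$ has rank 4, $n=10$ and $\dim K=2$.

**The rank-two case.** Some irreducible component $Y$ of the rank-two locus in $\mathbb P(R)$ satisfies the hypothesis of Lemma 7. If $Y$ spans a copy of $\Lambda^2k^3$, that copy is a proper triangular subspace. Moreover $\omega$ is then not 3-regular, so we are done.

Otherwise, let $W\subset V$ correspond to the span of $Y$. A product $w\cdot w'$ lies in the supports of both $\omega_w$ and $\omega_{w'}$. So it vanishes for general members of $Y$, and $W$ is abelian. Put $S=W\cdot V\subset W^\perp$. Lemma 7 gives
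$$\dim W\ge4,\qquad\dim S\ge4,\qquad\dim W+\dim S\le n,$$
and $\dim S=4$ if $\dim W=4$. Since $W\cdot S^\perp=0$, adjoining any one vector of $S^\perp$ to $W$ again gives an abelian subspace.

**Dimension $n\le9$.** Only the rank-two case occurs. The conditions above force $n\ge8$ and $\dim S=4$. Then $W$ has codimension at most one in $S^\perp$, so $S^\perp$ is abelian. Apply Lemma 6 to $M=\{\omega_w:w\in S^\perp\}$.

In case 3, $M$ is mild and $\dim i_vM=3$ for general $v$. Lemma 5 would make $\omega$ CY. So case 1 or case 2 holds, and $M$ is obstructed, as required.

If $\omega$ is 3-regular, case 1 is impossible, so $M$ is $M_8$ or $M_9$. Since $M_8\wedge S=\Lambda^3S$, the term $\varphi$ in (5) can be absorbed into the $t_i$. Thus $\omega$ is equivalent to $\omega_8$ or $\omega_9$.

Conversely, these two forms are not CY by Lemma 4. For both, $i_{e_a}M=\langle b,c,d\rangle$, and $M$ contains no $\Lambda^2k^3$. Every element of $\Lambda^3S$ is a product of three vectors, so both forms are 3-regular by Lemma 5(1).

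**Dimension $n=10$.** We claim that $V$ has an abelian subspace of dimension 5.

In the rank-two case, either $\dim W\ge5$, or $\dim W=4$ and we adjoin a vector from the 6-dimensional space $S^\perp$.

In the rank-four case, $T(K)$ is a two-dimensional $F$-algebra that is nonreduced over $\bar F$. Since $\operatorname{char}k\ne2$, we can choose $y$ over $F$. By (2),
$$y\cdot\partial_iy=x\cdot T_y^2e_i=0.$$
Differentiating gives $\partial_jy\cdot\partial_iy=-y\cdot\partial_j\partial_iy$. The left side is skew in $i,j$ and the right side is symmetric, so both vanish. Thus $y$ and the $\partial_iy$ span an abelian subspace of $V_F$. By (2), its dimension is at least $1+\operatorname{rank}T_y=5$. By the Nullstellensatz, an abelian 5-space exists over $k$. This proves the claim.

An abelian 5-space gives $M\subset R\cap\Lambda^2S$ with $\dim M=\dim S=5$. If $M$ were unobstructed, Proposition 8 and Lemma 5 would make $\omega$ CY. So $M$ contains a triangular subspace, which is proper in $R$. ∎

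**Remark.** The obstruction does occur for 3-regular forms in dimension 10. Take $\omega=\sum t_i\wedge\mu_i$ for the triangular space
$$M=\langle ab,\ ac,\ ad+bc,\ as+bd,\ bs\rangle.$$
Here $\dim i_{e_a}M=4$. A 3-form with all contractions in $M\subset\langle a,b\rangle\wedge S$ must be $abu$ with $u\in\langle c,d,s\rangle$. Then $au,bu\in M$ forces $u=0$. So $\omega$ is 3-regular by Lemma 5, and it is not CY by Lemma 4.
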